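\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\let\subparagraph\paragraph
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde O}
\newcommand{\Rt}{\mathcal{R}}

\title{Maximum Flow in Arrangements of Segments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Let $S$ be a set of at most $n$ segments in the plane, each with a
  \emph{capacity}, and let $P$ be a set of at most $n$ points, each
  with a \emph{supply} and a \emph{demand}. All these numbers are
  polynomially bounded integers. Flow runs along the segments and may
  turn at every crossing, so the network can have $\Theta(n^2)$
  vertices. We show how to compute the exact value of a maximum flow
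  in time $O(n^{4/3+\eps})$, and in time $O(n^{1+\eps})$ if the
  segments have a constant number of directions, for any $\eps>0$. An
  exponent below $4/3$ would carry over to Hopcroft's problem.

  As an application, we find the maximum number of edge-disjoint paths
  between $n$ sources and sinks in a grid of any size in time
  $O(n^{1+\eps})$.
\end{abstract}

\section{Introduction}

Planar networks have been studied since the first papers on maximum
flow. With many sources and sinks, the problem was solved in
$O(N\log^3N)$ time on $N$ vertices by Borradaile et al.~\cite{bkmnw}.
For polynomially bounded integer capacities, almost-linear and even
near-linear algorithms are now available for all
networks~\cite{chen,brand,wice}.

A planar network can, however, be much larger than its description.
A system of $n$ straight streets, pipes or wiring tracks is given by
$O(n)$ numbers and can have $\Theta(n^2)$ junctions. On such an input
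all the algorithms above take quadratic time.

\subparagraph*{Flows in arrangements.}

Let $S$ be a set of at most $n$ segments with capacities, and let $P$
be a set of at most $n$ points with supplies and demands. The
\emph{arrangement network} $A(S,P)$ has a vertex at each endpoint, at
each crossing, and at each point of~$P$. Vertices that are consecutive
along a segment are joined by an undirected edge, whose capacity is
the total capacity of the segments containing it. We want to send as
much flow as possible from the supplies to the demands. Throughout,
capacities, supplies and demands are non-negative integers bounded by
a polynomial in~$n$. Coordinates are handled in the real RAM.

\begin{theorem}
  \label{thm:main}
  For any constant $\eps>0$, the value of a maximum flow in $A(S,P)$,
  and the partition of $P$ induced by some minimum cut, can be
  computed deterministically in $O(n^{4/3+\eps})$ time. If the
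  segments have a constant number of directions, the time is
  $O(n^{1+\eps})$.
\end{theorem}

We know of no earlier subquadratic algorithm for this problem, even
for axis-parallel segments. The theorem comes with two consequences:
\begin{itemize}
\item Given $n$ sources and sinks in a rectangular grid with at most
  $n$ edges removed, we can compute the maximum number of
  edge-disjoint paths between them in $O(n^{1+\eps})$ time. The same
  holds for the \emph{escape problem}, where the paths must reach the
  boundary. Chan and Chin~\cite{chanchin} solved the first problem in
  $O(n^{5/2})$ time, and Chan, Chin and Ting~\cite{cct} decide in
  $O(n^2)$ time whether all sources can escape, both in complete
  grids. Running~\cite{bkmnw} on the compressed grid takes
  $O(n^2\log^3n)$ time. These algorithms also find the paths, whereas
  we only find their number.
\item The exponent $4/3$ matches the known bound for Hopcroft's
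  problem, which reduces to ours in near-linear time.
\end{itemize}

\subparagraph*{Compact networks.}

The closest earlier work concerns incidence graphs. Cabello, Cheng,
Cheong and Knauer~\cite{ccck} cover the incidences between points and
ranges by complete bipartite graphs, replace each of these by a star,
as Feder and Motwani~\cite{fm} did for general graphs, and run a fast
flow algorithm on the result. There, a capacity limits the total use
of an object. In an arrangement it applies separately to every edge of
a segment, so a family of crossing segments cannot simply be replaced
by a star.

We therefore do not look for one small network that is equivalent to
the arrangement. Given the current flow, we build a small directed
network that approximates the \emph{residual} network within a factor
$n^{o(1)}$, augment the flow, and repeat. Axiotis et
al.~\cite{axiotis} use such a scheme to minimize sums of submodular
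functions with small supports. Our task is to construct the
approximation for regions that are crossed by many segments. For a
region without endpoints we obtain size near-linear in the number of
segments. In a region with few endpoints, we redraw the segments so
that those passing the endpoints in the same way run in parallel, merge
them, and recurse. Which segments are merged depends on the current
flow.

\subparagraph*{Roadmap.}

Section~\ref{sec:pieces} reduces the problem to approximating residual
networks. Section~\ref{sec:cells} treats regions without endpoints,
and Section~\ref{sec:diagrams} treats general regions and proves
Theorem~\ref{thm:main}. The two consequences are derived in
Section~\ref{sec:consequences}. One construction needed in
Section~\ref{sec:cells}, the ladder network, is postponed to
Section~\ref{sec:ladder}. Section~\ref{sec:conclusions} lists open
questions.

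\section{Approximating residual networks}
\label{sec:pieces}

The notation $\Ot$ hides factors polylogarithmic in~$n$. We prove our
time bounds with a factor $n^{o(1)}$, which is $O(n^\eps)$. A
\emph{difference constraint} has the form $z_v-z_u\le c$. Solving a
system of these is a shortest-path problem with negative lengths.

\begin{theorem}[\cite{brand}; see also~\cite{chen}]
  \label{thm:flow}
  Let $\sigma$ and all input numbers be integers of absolute value
  $n^{O(1)}$. An integral maximum flow in a network with $\sigma$
  arcs, and an integral solution of a feasible system of $\sigma$
  difference constraints, can be found deterministically in
  $\sigma n^{o(1)}$ time.
\end{theorem}

A \emph{piece} is a network $Q$, directed or not, with a set $T$ of
\emph{terminals}. A vector $\delta\in\mathbb R^T$ is \emph{routable}
if some flow has net outflow $\delta_t$ at each $t\in T$ and is
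conserved elsewhere. Let $\Rt(Q)$ be the convex set of routable
vectors. For $X\subseteq T$ we write
$\delta(X)=\sum_{t\in X}\delta_t$, and we let $\kappa(X)$ be the
minimum capacity of a cut from $X$ to $T\setminus X$. By the max-flow
min-cut theorem, $\delta$ is routable if and only if $\delta(T)=0$ and
$\delta(X)\le\kappa(X)$ for all~$X$. If the flow $f$ routes $\delta$,
then the residual network $Q_f$ has cut function $\kappa-\delta$, and
$\Rt(Q_f)=\Rt(Q)-\delta$. These do not depend on the choice of $f$,
and our algorithms never compute~$f$.

A directed network $N$ with terminals $T$ and integer capacities is an
\emph{$\alpha$-approximation} of $(Q,\delta)$ if
\[
  \Rt(Q)-\delta ~\subseteq~ \Rt(N) ~\subseteq~ \alpha\,(\Rt(Q)-\delta).
\]
We \emph{glue} pieces by identifying pairs of terminals, which then
cease to be terminals. Routable vectors of the pieces are
\emph{consistent} if they have opposite values on each identified
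pair. The routable vectors of the glued network are exactly those
induced by consistent vectors. Hence, for consistent vectors, gluing
$\alpha$-approximations of the pieces gives an $\alpha$-approximation
of the whole.

\begin{lemma}
  \label{lem:boost}
  Multiply all capacities, supplies and demands by $M=n^5$, and let
  $A(S,P)$ be glued from pieces. Suppose that for any consistent
  integral vectors we can build $\alpha$-approximations of all pieces
  in total time $\sigma$, where $\alpha\le n$ is an integer and
  $n\le\sigma\le n^2$. Then the output of Theorem~\ref{thm:main} can
  be computed in $\alpha\sigma n^{o(1)}$ time.
\end{lemma}
\begin{proof}
  Add a source and a sink, joined to $P$ by arcs that represent the
  supplies and demands. We maintain an integral flow on these arcs and
  matching consistent vectors, starting from zero. Let $F$ be the
  difference between the optimum and the current value.

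  In one round we glue the approximations and add the residual source
  and sink arcs. The resulting network $N$ has at most
  $\sigma'=O(\sigma)$ arcs, and its maximum flow value lies between
  $F$ and $\alpha F$. Replace each capacity $c$ by
  $\lfloor c/\alpha\rfloor$ and compute an integral maximum flow. Its
  value is at least $F/\alpha-\sigma'$. Since $\alpha$ times this flow
  is feasible in $N$, adding it to the current solution keeps all
  vectors routable. As long as $F\ge2\alpha\sigma'$, a round thus
  multiplies $F$ by at most $1-1/(2\alpha)$. After $O(\alpha\log n)$
  rounds we have $\alpha F<2\alpha^2\sigma'<M$, for large~$n$. The
  optimum is a multiple of $M$, so we get it by rounding up.

  Finally, compute a minimum cut of $N$ for the last vectors, without
  rounding the capacities. It has capacity less than~$M$. Everything
  routable in the residual network is routable in $N$, so the residual
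  network has a cut of capacity less than $M$ that partitions $P$ in
  the same way. The original capacity of this cut is a multiple of $M$
  and exceeds the optimum by less than $M$, so it is a minimum cut.
\end{proof}

\section{Cells without endpoints}
\label{sec:cells}

Consider a disk containing \emph{wires}, that is, simple curves with
capacities whose ends are distinct boundary points. Wires are joined
where they cross. Their ends are the terminals, called \emph{ports},
and $c_t$ is the capacity of the wire at port~$t$. A \emph{gap} is a
stretch of the boundary between consecutive ports, and an
\emph{interval} is a set of cyclically consecutive ports. Let $w(X)$
be the total capacity of the wires with exactly one end in~$X$.

We call the piece \emph{taut} if any two gaps can be joined by a curve
that crosses each wire at most once. A \emph{cell} is a convex region
with straight wires; it is taut. The next lemma is a version of a fact
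that is familiar from the medial graphs of planar networks~\cite{cim}.

\begin{lemma}
  \label{lem:taut}
  In a taut piece $Q$, a vector $\delta$ is routable if and only if
  $\delta(T)=0$ and $\delta(X)\le w(X)$ for every interval~$X$. If $f$
  routes $\delta$, the maximum flow in $Q_f$ from an interval $I$ to a
  disjoint interval $J$ is the minimum of $w(X)-\delta(X)$ over the
  intervals $X\supseteq I$ that avoid~$J$.
\end{lemma}
\begin{proof}
  For an interval $X$ we have $\kappa(X)\ge w(X)$, because the wires
  are edge-disjoint paths. The curve between the two gaps bounding $X$
  shows that equality holds.

  Join consecutive ports by edges of capacity zero along the boundary.
  The network is now connected. If both sides of a cut are connected,
  then by planarity each side contains an interval of ports. The
  inequalities of these cuts imply all others. Indeed, the inequality
  for a vertex set is the sum of those for its components. For a
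  connected set $Y$ it is the sum of those for the complements of the
  components of $Q-Y$, since $\delta(T)=0$.

  For the last statement, take a minimum cut from $I$ to $J$ in~$Q_f$.
  Shrink its source side to the component containing $I$, and then
  shrink its sink side to the component containing~$J$. The capacity
  does not grow, and both sides become connected.
\end{proof}

Thus the routable vectors of a cell depend only on the cyclic order of
its ports, and we may redraw it freely. A \emph{grid} is a rectangular
cell with horizontal and vertical wires.

\begin{corollary}
  \label{cor:grid}
  In a grid, $\delta$ is routable if and only if $\delta(T)=0$,
  $|\delta_t|\le c_t$ for every port $t$, and $|\delta(X)|\le w(X)$
  whenever $X$ is cut off by a horizontal or vertical line.
\end{corollary}
\begin{proof}
  Any two gaps are joined by a curve that crosses each wire at most
  once and consists of steps along the boundary and at most one
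  horizontal or vertical traversal. Adding the inequalities for its
  parts gives the inequality of Lemma~\ref{lem:taut}.
\end{proof}

We turn to approximations. Let $H$ be a directed network with distinct
terminals $a_1,\dots,a_p$ and $b_1,\dots,b_q$. A \emph{box} is a set
$I\times J$, where $I\subseteq[1,p]$ and $J\subseteq[1,q]$ are ranges
of integers. Let $\rho(I\times J)$ be the maximum flow in $H$ from
$\{a_i\mid i\in I\}$ to $\{b_j\mid j\in J\}$. The boxes $I\times[1,q]$
and $[1,p]\times J$ are \emph{strips}, and the boxes
$[1,i]\times[j,q]$ and $[i,p]\times[1,j]$ are \emph{quadrants}. If a
flow is decomposed into paths from the $a_i$ to the $b_j$, its
\emph{plan} $\mu$ records the amount $\mu(i,j)$ sent from $a_i$
to~$b_j$. The following lemma is proved in Section~\ref{sec:ladder}.

\begin{lemma}
  \label{lem:ladder}
  Suppose that the values of $\rho$ are polynomially bounded integers
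  that can be evaluated in $\Ot(1)$ time. In $\Ot(p+q)$ time we can
  build a \emph{ladder network} $N$, with no arcs into the $a_i$ or
  out of the $b_j$, such that
  \begin{itemize}
  \item[(a)] every plan of a flow in $H$ is the plan of a flow in $N$;
  \item[(b)] every plan $\mu$ of a flow in $N$ satisfies
    $\mu(R)\le O(\log^3n)\,\rho(R)$ for all strips and quadrants~$R$.
  \end{itemize}
\end{lemma}

\begin{lemma}
  \label{lem:cell}
  For a cell $Q$ with $k$ ports and an integral routable $\delta$, we
  can build an $O(\log^4n)$-approximation of $(Q,\delta)$ in $\Ot(k)$
  time.
\end{lemma}
\begin{proof}
  Let $f$ route $\delta$ and let $H=Q_f$. Number the ports twice
  around the boundary. For $x\le y\le x+k$, let entry $(x,y)$ of a
  partial matrix be $w(X)-\delta(X)$, where $X$ consists of the ports
  $x+1,\dots,y$. An entry is found in $\Ot(1)$ time by orthogonal
  range counting. Cut functions are submodular, so this is a partial
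  Monge matrix. After $\Ot(k)$ preprocessing, the structure of Kaplan
  et al.~\cite{kmns} returns the minimum of any contiguous submatrix
  in $\Ot(1)$ time. By Lemma~\ref{lem:taut}, this gives the maximum
  flow in $H$ between any two disjoint intervals.

  Build a balanced binary tree on the ports. For each node, with
  children $A$ and $B$, number both $A$ and $B$ starting from the gap
  that divides them. Build one ladder network from $A$ to $B$ and one
  from $B$ to~$A$. Let $N$ be the union of all these networks. A flow
  in $H$ decomposes into cycles, which we drop, and paths between
  ports. Each path belongs to one ladder, so
  $\Rt(H)\subseteq\Rt(N)$ by~(a).

  Conversely, let $\eta\in\Rt(N)$ and let $X$ be an interval. Then
  $\eta(X)$ is at most the sum of $\mu((X\cap A)\times(B\setminus X))$
  over the plans $\mu$ of all ladders. Only nodes that are split by
  $X$ contribute, and there are at most two per level. If $X$ splits
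  both $A$ and $B$, the set $(X\cap A)\times(B\setminus X)$ is a
  quadrant. Otherwise it is the union of at most two strips. Each of
  these boxes has $\rho\le w(X)-\delta(X)$. By~(b) we get
  $\eta(X)\le O(\log^4n)(w(X)-\delta(X))$, and Lemma~\ref{lem:taut}
  completes the proof.
\end{proof}

\section{Arrangements of segments}
\label{sec:diagrams}

We first bring the input into general position. Replace overlapping
collinear segments by $O(n)$ segments that do not overlap, adding up
capacities. Through each endpoint and each point of $P$ draw a very
short segment, in one fixed new direction, with capacity larger than
the total supply. Move the supply and demand of the point to an end of
this segment. Extend all other segments slightly, and then translate
every segment by a much smaller generic vector.

This preserves the optimum and the partitions of $P$ by minimum cuts.
At a former endpoint or point of $P$, the short segment crosses all
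segments that met there, and no minimum cut uses it. At any other
former vertex, the cyclic order of the segments on a small circle is
unchanged, so Lemma~\ref{lem:taut} applies. The perturbation is done
symbolically. After a shear, we may assume that no segment is
vertical, no three supporting lines meet, no endpoint lies on another
supporting line, and the endpoints have distinct $x$-coordinates. We
call the endpoints \emph{sites}, and we may take $P$ to be the set of
all sites.

Let $Z$ be a trapezoid with vertical left and right sides that has $m$
sites in its interior. The vertical segments through these sites, the
\emph{separators}, divide $Z$ into cells $C_0,\dots,C_m$ from left to
right. A site divides its separator into two \emph{inner walls}. The
\emph{outer walls} are the left and right sides of $Z$ and the top and
bottom of each cell. The \emph{word} of a segment is the sequence of
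walls and sites that it meets in $Z$, from left to right.

A \emph{diagram} on $Z$ is a set of wires, each with a capacity and
the word of some segment, together with an order of the wires on each
wall. Two wires cross in a cell if their ends alternate on its
boundary. We require that \emph{any two wires cross at most once}, and
that each site is the end of exactly one wire. By
Lemma~\ref{lem:taut}, a diagram defines a piece up to equivalence. Its
terminals are the sites and the ports on the outer walls. The part of
the arrangement inside $Z$ is a diagram. For each wire we store a
segment with its word, and we store the orders on the outer walls
only.

Let $\pi(m)=m$ if the number of directions is constant, and let
$\pi(m)=m^2$ otherwise. For $m\ge1$ there are $O(\pi(m))$ words. At
most $m$ of them contain a site, and any other word is determined by
which of the $3m+4$ sites and cell corners lie above the supporting
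line.

\subsection{Combing the wires}

Consider a wall between two cells $C$ and~$C'$. To \emph{comb the wall
towards $C$} is to reorder the wires on it so that no two of them
cross in~$C$.

\begin{lemma}
  \label{lem:comb}
  Combing changes neither the routable vectors nor the number of
  crossings of any two wires.
\end{lemma}
\begin{proof}
  Glue $C$ and $C'$ along this wall only. In the resulting disk any
  two wires cross at most once, both before and after combing, and the
  order of the ports is unchanged. So the crossing pairs are the same,
  and by Lemma~\ref{lem:taut} it suffices to show that such a disk is
  taut.

  Gaps of the same cell are joined by a straight segment. Let $x$ be a
  gap of $C$ and $y$ a gap of~$C'$. Consider two wires $e,e'$ through
  the wall, where both $x$ and $y$ lie above $e$ and below~$e'$. Then
  $e$ is below $e'$ on the wall, as otherwise they would cross in both
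  cells. Hence some point $z$ of the wall lies above all wires of the
  first kind and below all wires of the second kind. The path $xzy$
  crosses no wire twice.
\end{proof}

The wires with a common word form a \emph{bundle}. A diagram is
\emph{combed} if the wires of each bundle do not cross and are
consecutive on every wall they meet.

\begin{lemma}
  \label{lem:core}
  A diagram with $L$ wires and $m\ge1$ sites is equivalent to a combed
  diagram with the same words, its \emph{core}, with one extra cell,
  an \emph{adapter}, glued to each outer wall. After $\Ot(\pi(m))$
  preprocessing, the adapters can be computed in $\Ot(L+m)$ time, and
  so can the order in the core on any one separator.
\end{lemma}
\begin{proof}
  Attach to each outer wall an adapter in which the wires run in
  parallel. Then do the following.
  \begin{enumerate}
  \item For $i=m,\dots,1$, comb both walls between $C_{i-1}$ and $C_i$
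    towards~$C_i$.
  \item Comb every outer wall towards its cell of~$Z$.
  \item For $i=1,\dots,m$, comb both walls between $C_{i-1}$ and $C_i$
    towards~$C_{i-1}$.
  \item Repeat step~2.
  \end{enumerate}
  Combing sorts the wires of a wall by their other ends in the cell.
  By induction from the right, after step~1 the wires on an inner wall
  whose words agree from there on are consecutive. After step~2, each
  bundle that starts on an outer wall is therefore consecutive there.
  A bundle that starts at a site has only one wire. Steps~3 and~4
  carry this property to all later walls and remove the crossings
  inside bundles. Step~4 preserves it on the first wall, because the
  bundle is consecutive on its second wall.

  The final order of two wires on a common wall can be read off their
  words. Follow both to the left for as long as they share walls. If
  they part in some cell, the order is the one in which they do not
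  cross on the way. If they start on the same outer wall without
  parting, follow them to the right from there, and apply the same
  rule. (If one starts and the other ends on a common outer wall, they
  part in the cell of that wall.) Wires that never part keep the
  original order of one of their two outer walls.

  So we can sort a wall if we can find the first or last site in a
  given $x$-range that lies between two given lines. For a constant
  number of directions, this is orthogonal range searching in three
  dimensions. In general, we build a binary tree on the sites in
  $x$-order. At each node we store the arrangement of the lines dual
  to its sites, with a point location structure. No site of the node
  lies between two lines if and only if their dual points are in the
  same face. In both cases a query takes $\Ot(1)$ time after
  $\Ot(\pi(m))$ preprocessing.
\end{proof}

\subsection{Merging a bundle}

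Let $Q$ be a combed diagram. We draw each bundle as a thin ribbon of
parallel wires, with no point in three ribbons. In this subsection and
the next, we only consider bundles with ports at both ends. Such a
bundle and the wires crossing it form a grid, in which we picture the
bundle as horizontal. Every edge of $Q$ lies inside at most two of
these grids.

A \emph{lane} is a curve along the ribbon, either between two adjacent
wires or along one of its two borders. A lane $y$ cuts the diagram in
two. Let $X_y$ be the set of terminals below it, and let $c(y)$ be the
total capacity of the wires crossing it. Suppose some lanes are
\emph{marked}, including all borders. We obtain the \emph{merged
diagram} $Q'$ by replacing the wires between any two consecutive
marked lanes by one wire with their total capacity. For a vector
$\delta$ on $Q$, let $\delta'$ be the vector on $Q'$ obtained by
adding up the values of merged ports.

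\begin{lemma}
  \label{lem:merge}
  A vector $\delta$ is routable in $Q$ if and only if
  \begin{itemize}
  \item[(i)] $|\delta_t|\le c_t$ for every port $t$,
  \item[(ii)] $|\delta(X_y)|\le c(y)$ for every lane $y$, and
  \item[(iii)] $\delta'$ is routable in $Q'$.
  \end{itemize}
\end{lemma}
\begin{proof}
  Conditions (i) and (ii) are cut conditions, and $Q'$ arises from $Q$
  by identifying vertices. So all three are necessary.

  For the converse, take a flow in $Q'$ and undo the merges one at a
  time. In each step we must fill a grid, where the flows at the top
  and bottom ports are given by the current flow, and those at the
  left and right ports by~$\delta$. We check Corollary~\ref{cor:grid}.
  The port conditions hold by~(i) and because the current flow is
  feasible. A vertical line corresponds to an edge of the merged wire,
  whose capacity is respected. A horizontal line is a lane $y$, and by
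  conservation below the grid, the amount that must cross it is
  $\delta(X_y)$. So its condition is~(ii).
\end{proof}

\subsection{Merging in the residual network}

An approximation of $Q'$ knows nothing about condition~(ii) for the
unmarked lanes. We now choose the marks, and restrict the access to
$Q'$, so that these conditions hold up to a constant factor. Fix an
integral routable $\delta$ and a flow $f$ routing it. The residual
capacities across a lane, upwards and downwards, are
\[
  U(y)=c(y)-\delta(X_y) \qquad\text{and}\qquad D(y)=c(y)+\delta(X_y).
\]

\begin{lemma}
  \label{lem:residual}
  Let $Q$ be a combed diagram with $L$ wires and $m$ sites, and let
  $\delta$, $U$ and $D$ be given. In $\Ot(L)$ time we can mark
  $O(\log n)$ lanes per bundle such that the following holds. If $N'$
  is an $\alpha$-approximation of $(Q',\delta')$, then $O(\log n)$
  copies of $N'$ and $\Ot(L)$ further arcs, found in $\Ot(L)$ time,
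  form an $O(\alpha\log n)$-approximation of $(Q,\delta)$.
\end{lemma}
\begin{proof}
  Split each bundle into at most two \emph{halves} at a lane that
  minimizes~$U$. Split each half into at most two \emph{runs} at one
  of its lanes that minimizes~$D$. The lanes of a half or run include
  its two borders. In each run, mark the borders, and for each
  $j\ge0$ mark the lowest and highest lane with $U<2^j$ and the lowest
  and highest lane with $D<2^j$. Then every lane $y$ has marked lanes
  $y^-\le y\le y^+$ in its run with
  \begin{equation}
    \label{eq:marks}
    U(y^-),\,U(y^+)\le2U(y),
  \end{equation}
  and likewise for~$D$.

  For a set $B$ of consecutive wires of a bundle, let
  \[
    \tau(B)=\min\Bigl\{\sum_{t\text{ left port of }B}(c_t-\delta_t),
    \ \sum_{t\text{ right port of }B}(c_t+\delta_t)\Bigr\}.
  \]
  This bounds the additional flow from the left ports of $B$ to its
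  right ports. A run $B$ is \emph{wide from left to right} if
  $U(y),D(y)\ge\tau(B)/2$ on all its lanes, and \emph{narrow from left
  to right} otherwise. The opposite direction is defined
  symmetrically.

  \begin{claim}
    \label{claim:narrow}
    If a run $B$ is narrow from left to right, then the residual
    capacity from left to right across every vertical line of the grid
    of its bundle is at least $\tau(B)/2$.
  \end{claim}
  \begin{proof}[Proof of Claim~\ref{claim:narrow}]
    Let $B'$ be the set of wires between lanes $y_0<y_1$, and fix a
    vertical line. The flow of $f$ in $B'$ across this line equals the
    flow entering at the left ports, plus what the crossing wires left
    of the line deposit in~$B'$. If such a wire has capacity $c$ and
    carries upward flow $g_0$ at $y_0$ and $g_1$ at $y_1$, it deposits
    $g_0-g_1\le\min\{c-g_1,c+g_0\}$. So the total deposit is at most
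    $\min\{U(y_1),D(y_0)\}$. In the same way, the flow across the line
    exceeds the flow leaving at the right ports by at most
    $\min\{U(y_0),D(y_1)\}$. Hence the residual capacity of $B'$
    across the line is at least
    \[
      \tau(B')-\min\{U(y_0),U(y_1),D(y_0),D(y_1)\}.
    \]
    If some lane of $B$ has $D<\tau(B)/2$, then so does a border of
    $B$, and we take $B'=B$. If some lane has $U<\tau(B)/2$, then so
    does a border of the half containing~$B$. We take this half as
    $B'$ and use $\tau(B')\ge\tau(B)$.
  \end{proof}

  We now build the network~$N$. An \emph{entry arc} leaves a port $t$
  and has capacity $c_t-\delta_t$. An \emph{exit arc} enters $t$ and
  has capacity $c_t+\delta_t$. There are two kinds of components.

  A \emph{bypass} for a run is a path with one node per wire. Across
  the lane $y$ it has an upward arc of capacity $U(y)$ and a downward
  arc of capacity~$D(y)$. Each run gets a bypass with entry and exit
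  arcs at its left ports, and another one for its right ports. If it
  is narrow from left to right, it also gets a bypass with entry arcs
  from its left ports and exit arcs to its right ports. The same holds
  for the opposite direction.

  The other components are copies of~$N'$. They share the terminals
  that belong to no run. A port of a run is joined to its merged port
  in a copy by an entry arc, by an exit arc, or not at all. Number the
  runs in binary, using at least one bit. For each bit position and
  each bit value we take a copy in which the runs having that value
  get entry arcs at both ends, and all other runs get exit arcs at
  both ends. In one more copy, the runs that are wide from left to
  right get entry arcs on the left and exit arcs on the right, and the
  other runs get nothing. A last copy does this for the opposite
  direction.

  Consider a flow in $Q_f$, decomposed into paths between terminals.
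  Assign each path to a component that has access from its start and
  to its end. If both ends are in one run, we use a bypass of that run
  or one of the last two copies. Otherwise we use one of the other
  copies. The paths assigned to a component form a flow in $Q_f$, so
  they respect the residual capacities of all ports and lanes, and
  they induce a residual flow in~$Q'$. The component can therefore
  route the same vector, and $\Rt(Q_f)\subseteq\Rt(N)$.

  For the converse, let $\eta$ first be the vector routed by all
  bypasses of one bundle. It uses the residual capacity of each port
  at most twice and that of each lane at most four times. The bundle
  has at most four runs, so by Claim~\ref{claim:narrow}, $\eta$ uses
  the residual capacity of each vertical line at most eight times. By
  Corollary~\ref{cor:grid}, $\eta/8$ is routed by a residual flow
  inside the grid of the bundle. Each edge lies inside at most two
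  grids, so the vector routed by all bypasses together lies in
  $16\,\Rt(Q_f)$.

  Next let $\eta$ be the vector routed by one copy with its entry and
  exit arcs. We apply Lemma~\ref{lem:merge} to
  $\delta+\eta/(4\alpha)$. Conditions (i) and (iii) are immediate. For
  (ii), let $y$ be a lane of a run $B$, and write $g(z)=\eta(X_z)$. A
  marked lane $z$ is also a cut of $Q'$, so $g(z)\le\alpha U(z)$. If
  $B$ does not have both entry and exit arcs in this copy, then $g$ is
  monotone on the lanes of $B$, and $g(y)\le\max\{g(y^-),g(y^+)\}$.
  Otherwise $B$ is wide, and either the total increase or the total
  decrease of $g$ on $B$ is at most $\tau(B)\le2U(y)$. In both cases
  \eqref{eq:marks} gives
  \[
    g(y)~\le~\max\{g(y^-),g(y^+)\}+2U(y)~\le~4\alpha U(y).
  \]
  Symmetrically $-g(y)\le4\alpha D(y)$, and so
  $\eta\in4\alpha\,\Rt(Q_f)$. Adding up the bypasses and the
  $O(\log n)$ copies, and using convexity, we obtain
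  $\Rt(N)\subseteq O(\alpha\log n)\,\Rt(Q_f)$.
\end{proof}

\subsection{The recursion}

Let $r=2^{\lceil\sqrt{\log n}\rceil}$. We decompose a diagram with
$m\ge1$ sites in three steps. We \emph{comb} it into adapters and a
core, we \emph{merge} wires of the core, and we \emph{split} the
merged diagram at $\min\{m,r\}$ evenly spaced separators. The parts
are diagrams with at most $m/r$ sites. A site on one of the chosen
separators becomes a port of the part that contains its wire; this
port is not glued. A diagram without sites is a cell.

The recursion has depth $O(\sqrt{\log n})$. Suppose that each bundle
is merged into $O(\log n)$ wires. Then the parts of a diagram with
$m'$ sites have $\Ot(r\,\pi(m'))$ wires in total. Since $\pi$ is
superadditive, all pieces of the recursion for a diagram with $L$
wires and $m$ sites have total size
\begin{equation}
  \label{eq:size}
  (L+\pi(m))\,n^{o(1)}.
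\end{equation}

To approximate the pieces of a decomposition we need consistent
vectors for them. We find these from potentials on the gaps, as is
usual for planar flows~\cite{millernaor}. The treatment of cells is
similar to the distance emulators of Chang et al.~\cite{cgmw}.

\begin{lemma}
  \label{lem:exact}
  Given an integral routable vector for a diagram, we can compute in
  time~\eqref{eq:size} consistent integral vectors for its adapters
  and its core, and the values $U$ and $D$ of the core. For a merged
  diagram, we can compute in the same time consistent integral vectors
  for the parts into which it is split.
\end{lemma}
\begin{proof}
  Run the recursion, merging every bundle into a single wire. The
  values at the sites are known. For each piece, encode the values at
  its ports $t_1,\dots,t_k$, in counterclockwise order, as
  $\delta_{t_i}=h_i-h_{i-1}$. The difference $h_k-h_0$ is fixed by the
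  values at the sites of the piece, so starting at another port only
  shifts variables by known constants. We describe routability by
  difference constraints.

  For a cell we need $h_k=h_0$ and $h_y-h_x\le w(x,y)$ for all gaps
  $x,y$, where $w(x,y)$ is the capacity of the wires separating $x$
  from~$y$. When $x$ moves past one port, $w(x,\cdot)$ changes by a
  constant on each of at most three ranges. Store $w(x,\cdot)$ in a
  persistent segment tree with additive labels on the arcs. This is an
  acyclic graph of size $O(k\log k)$ in which the path from root $x$
  to leaf $y$ has length $w(x,y)$. Give root $x$ the variable $h_x$,
  leaf $y$ the variable $h_y$, and every other node a new variable.
  For each arc, require that the head exceeds the tail by at most its
  length. The new variables can be chosen if and only if the
  inequalities of all root-to-leaf paths hold.

  For a merge, conditions (i) and (ii) of Lemma~\ref{lem:merge} are
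  difference constraints, since the ports in $X_y$ form an interval.
  The variables of $Q'$ are among those of~$Q$.

  For a gluing, we equate the variables of the two pieces along the
  common stretch of their boundaries. Where a site interrupts the
  stretch, we fix the value of its port and offset the remaining
  equations by this value. The pieces are glued in a tree-like
  pattern, and the variables of a piece can be shifted by a common
  amount, so these equations express exactly consistency.

  The system has size~\eqref{eq:size}. We fix the given port values
  and solve it by Theorem~\ref{thm:flow}.

  For $U$ and $D$ we also need, for each wire between two ports, the
  capacity of the wires crossing it and the total value of the sites
  below it. We compute both bottom-up. In a cell the first is a range
  counting query and the second is zero. Otherwise they are sums over
  the adapters, or over the $O(r)$ parts and separators. A part that
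  the wire does not meet lies entirely on one side of it.
\end{proof}

\begin{lemma}
  \label{lem:diagram}
  For a diagram $Q$ with $L$ wires and $m$ sites, and an integral
  routable $\delta$, we can build an $n^{o(1)}$-approximation of
  $(Q,\delta)$ in $(L+\pi(m))\,n^{o(1)}$ time.
\end{lemma}
\begin{proof}
  If $m=0$ we use Lemma~\ref{lem:cell}. Otherwise we comb $Q$ and
  apply Lemma~\ref{lem:exact}. We merge the core with the marks of
  Lemma~\ref{lem:residual}, split the result, and apply
  Lemma~\ref{lem:exact} again. We approximate the parts recursively
  and glue the results to get~$N'$. Lemma~\ref{lem:residual} turns
  $N'$ into an approximation of the core. Finally, we glue on the
  approximations of the adapters from Lemma~\ref{lem:cell}.

  Each level of the recursion multiplies the approximation factor and
  the number of copies by $O(\log n)$. Over all levels this is a
  factor $(\log n)^{O(\sqrt{\log n})}=n^{o(1)}$. The calls to
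  Lemma~\ref{lem:exact} on one level take time~\eqref{eq:size}
  together.
\end{proof}

\subsection{Putting everything together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  For a constant number of directions, we use one diagram on a box
  containing all segments. Lemmas~\ref{lem:diagram}
  and~\ref{lem:boost} give time $n^{1+o(1)}$.

  In general we use a cutting. For $n$ lines and a parameter $t$, one
  can divide the plane in $O(nt)$ time into $O(t^2)$ triangles, and
  list for each the at most $n/t$ lines that cross its
  interior~\cite{chazelle}. We take the supporting lines and
  $t=\lceil n^{1/3}\rceil$. We shift the cutting by an infinitesimal
  generic vector, which adds $O(1)$ lines to each list, since no three
  lines meet. We clip the triangles to a bounding box and cut them
  along vertical lines. This gives $O(n^{2/3})$ trapezoids, each with
  $L=O(n^{2/3})$ wires and $m\le n^{1/3}$ sites. By
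  Lemma~\ref{lem:diagram}, they can all be approximated in
  $n^{4/3+o(1)}$ time, and Lemma~\ref{lem:boost} applies.
\end{proof}

\section{Disjoint paths and Hopcroft's problem}
\label{sec:consequences}

\begin{corollary}
  \label{cor:paths}
  Consider a rectangular grid graph with at most $n$ removed edges and
  at most $n$ sources and sinks. The maximum number of edge-disjoint
  paths from distinct sources to distinct sinks can be computed in
  $O(n^{1+\eps})$ time, for any $\eps>0$. The same holds for paths
  from distinct sources to the boundary.
\end{corollary}
\begin{proof}
  By integrality, we ask for a maximum flow with unit capacities,
  supplies and demands. For paths to the boundary, we give the
  boundary edges capacity $n$ and put a demand of $n$ at a corner.

  Keep the first and last rows, and every row that contains a source,
  a sink, or an end of a removed edge. Merge each maximal group of
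  other rows into one row with their total capacity. This does not
  change the optimum, by Corollary~\ref{cor:grid}: no flow enters such
  a group from the left or right, so each horizontal line inside it
  must carry the same amount as its border. Do the same for the
  columns. Then reduce all capacities above $n$ to $n$, which is
  harmless because the total supply is at most~$n$. What remains is an
  arrangement of $O(n)$ axis-parallel segments.
\end{proof}

Hopcroft's problem asks whether any of $n$ points lies on any of $n$
lines. It can be solved in $O(n^{4/3})$ time~\cite{chanzheng}, and
this is optimal for partitioning algorithms~\cite{erickson}.

\begin{theorem}
  \label{thm:hopcroft}
  Hopcroft's problem reduces in $O(n\log n)$ time to two maximum flow
  values in arrangements of $O(n)$ segments, each with one source and
  one sink.
\end{theorem}
\begin{proof}
  After a shear, no line is vertical and the points have distinct
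  $x$-coordinates. Let $\Gamma$ be an $x$-monotone zigzag whose peaks
  are the points, and whose valleys and two ends lie below all lines.
  Clip the lines to a vertical slab containing $\Gamma$ and give them
  capacity one. For an infinitesimal $\gamma>0$, add two copies of
  $\Gamma$, raised by $\gamma$ and by $2\gamma$, with the source on
  one and the sink on the other. Their capacity, the supply and the
  demand are all $2n^2$.

  Each passage of a line between the two copies carries one unit of
  flow. A curve between the copies, continued downwards at both ends,
  is a cut of the same value. So the maximum flow is twice the number
  of pairs of a point and a line with the point on or above the line.
  If we lower the copies instead, we count the pairs with the point
  strictly above the line. The two values differ if and only if there
  is an incidence.
\end{proof}

\section{The ladder network}
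\label{sec:ladder}

We still have to prove Lemma~\ref{lem:ladder}. We call $i$ a row and
$j$ a column, and we write
\[
  u(i,j)=\rho([1,i]\times[j,q]), \qquad d(i,j)=\rho([i,p]\times[1,j]).
\]
We need two properties. First, if a box $R$ is covered by boxes
$R_1,\dots,R_k$, then $\rho(R)\le\sum_l\rho(R_l)$, as one sees by
decomposing a maximum flow for $R$ into paths. Second, for $i\le i'$
and $j\le j'$,
\begin{equation}
  \label{eq:monge}
  u(i,j)+u(i',j')~\le~u(i',j)+u(i,j').
\end{equation}
Indeed, take the source sides of minimum cuts for the two terms on the
right. Their intersection and union are cuts for the two terms on the
left, and cut capacity is submodular.

\subparagraph*{Staircases.}

We approximate the level sets of $u$ by staircases with few steps, in
the manner of shallow cuttings~\cite{matousek}. Let $\ell$ range from
$-1$ to the first non-negative integer with
$2^\ell>\rho([1,p]\times[1,q])$, and put $u(i,q+1)=0$. We define
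$s_\ell(i)$ for $i=1,\dots,p$ in turn. If $i>1$ and
$u(i,s_\ell(i-1))<2^{\ell+1}$, then $s_\ell(i)=s_\ell(i-1)$. Otherwise
$s_\ell(i)$ is the smallest $j$ with $u(i,j)<2^\ell$, found by binary
search. As $u$ is non-decreasing in $i$ and non-increasing in $j$, the
function $s_\ell$ is non-decreasing, and
\[
  u(i,j)\ge2^\ell\ \text{ for } j<s_\ell(i),\qquad
  u(i,j)<2^{\ell+1}\ \text{ for } j\ge s_\ell(i).
\]
Reversing the order of the rows and of the columns, we get in the same
way a non-decreasing function $t_\ell$ with
\[
  d(i,j)\ge2^\ell\ \text{ for } j>t_\ell(i),\qquad
  d(i,j)<2^{\ell+1}\ \text{ for } j\le t_\ell(i).
\]

\begin{claim}
  \label{claim:steps}
  For every box $R=I\times J$, each of $s_\ell$ and $t_\ell$ takes
  $O(1+\rho(R)/2^\ell)$ different values in $J$ on the rows of~$I$.
\end{claim}
\begin{proof}
  By symmetry we consider~$s_\ell$. Put $\Delta=2^\ell$. Each of these
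  values, except perhaps the first, starts with a jump in a row
  of~$I$. Let $(i_1,j_1),\dots,(i_k,j_k)\in R$ be these consecutive
  jumps, and assume $k\ge2$. By construction $u(i_l,j_l)<\Delta$ and
  $u(i_{l+1},j_l)\ge2\Delta$. By~\eqref{eq:monge},
  \[
    u(i_{l+1},j_1)~\ge~u(i_l,j_1)+u(i_{l+1},j_l)-u(i_l,j_l)
    ~\ge~u(i_l,j_1)+\Delta,
  \]
  and so $u(i_k,j_1)\ge k\Delta$. The quadrant
  $[1,i_k]\times[j_1,q]$ is covered by $[1,i_1]\times[j_1,q]$,
  $[1,i_k]\times[j_k,q]$ and~$R$. Thus $k\Delta\le2\Delta+\rho(R)$.
\end{proof}

\subparagraph*{Bands and their boxes.}

For each $\ell\ge0$ we define two \emph{bands} of level~$\ell$. Both
consist of pairs $(i,j)$ with $t_{\ell-1}(i)<j<s_{\ell-1}(i)$. The
first contains those with $j\ge s_\ell(i)$, and the second those with
$j\le t_\ell(i)$. In both bands $u,d\ge2^{\ell-1}$. In the first we
have $u<2^{\ell+1}$, and in the second $d<2^{\ell+1}$. Every pair with
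$u,d\ge1$ lies in a band, namely at the smallest $\ell$ with
$j\ge s_\ell(i)$ or $j\le t_\ell(i)$.

Each row of a band is a range of columns, and both ends of this range
are non-decreasing in the row. Build a balanced binary tree on the
columns, and decompose each range into its $O(\log n)$ maximal tree
nodes. The rows whose range contains a given node are consecutive.
Hence the rows whose range contains a node but not its parent form at
most two ranges. In this way the band is partitioned into boxes
$I\times J$, at most two for each node $J$, with
$\sum(|I|+|J|)=\Ot(p+q)$.

\begin{claim}
  \label{claim:boxes}
  Every box $R$ meets $O((1+\rho(R)/2^\ell)\log n)$ boxes of a band of
  level~$\ell$.
\end{claim}
\begin{proof}
  Let $R=I_0\times J_0$ meet a box with node~$J$. There are
  $O(\log n)$ such nodes that are the root or whose parent is not
  contained in~$J_0$. For any other such node, there is a row
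  $i\in I_0$ whose range contains $J$ but not its parent. The parent
  then contains two adjacent columns of which exactly one is in the
  range. One of the two is the value at $i$ of one of the three
  staircases that define the band. By Claim~\ref{claim:steps} there
  are $O(1+\rho(R)/2^\ell)$ such values, and each lies in $O(\log n)$
  nodes.
\end{proof}

\subparagraph*{The network.}

As in~\cite{fm,ccck}, we route all pairs of a box through one hub, but
we also limit the access to the hub. For a box $I\times J$ of level
$\ell$, build a balanced binary tree with leaves $a_i$, $i\in I$,
directed towards its root. Build another one with leaves $b_j$,
$j\in J$, directed away from its root. Join the first root to the
second by a path of three arcs, whose middle arc, the \emph{hub}, has
capacity $2^{\ell+1}$. The arc leaving a node of the first tree with
leaf range $I'$ has capacity $\rho(I'\times[1,q])$. The arc entering a
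node of the second tree with leaf range $J'$ has capacity
$\rho([1,p]\times J')$. The network $N$ is the union of these gadgets
over all bands. It is built in $\Ot(p+q)$ time.

To prove~(a), let $\mu$ be the plan of a flow in $H$, so that
$\mu(R)\le\rho(R)$ for all boxes~$R$. Each pair with $\mu(i,j)>0$ has
$u,d\ge1$. We send its flow through the gadget of one box that
contains it. The tree capacities are respected. A box $I\times J$ of a
first band lies in the quadrant $[1,\max I]\times[\min J,q]$, and so
it receives at most $u(\max I,\min J)<2^{\ell+1}$. Second bands are
symmetric.

To prove~(b), let $R$ be a strip or quadrant, and consider a box of
level $\ell$ that meets~$R$. Its gadget contributes at most
$2^{\ell+1}$ to $\mu(R)$. It also contributes at most
$O(\log n)\rho(R)$. For a strip, this holds because the leaves in the
strip are covered by $O(\log n)$ tree nodes, each of capacity at most
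$\rho(R)$. For a quadrant, it holds because $R$ contains a pair of the
band, so that $\rho(R)\ge2^{\ell-1}$. By Claim~\ref{claim:boxes}, the
band contributes at most
\[
  O(\log^2n)\Bigl(1+\frac{\rho(R)}{2^\ell}\Bigr)
  \min\{2^\ell,\rho(R)\}~=~O(\log^2n)\,\rho(R).
\]
There are $O(\log n)$ bands, and Lemma~\ref{lem:ladder} follows.

\section{Conclusions}
\label{sec:conclusions}

Our algorithm returns the value of a maximum flow and the partition of
$P$ by a minimum cut. The flow that it maintains is only close to
optimal. Can one compute an implicit integral maximum flow in the same
time? We also do not know whether the factor $n^\eps$ can be made
polylogarithmic. Using the randomized near-linear flow algorithm
of~\cite{wice} is not enough, because each level of our recursion
costs a logarithmic factor.

We use throughout that capacities belong to edges and are the same in
both directions. Lemma~\ref{lem:taut} does not cover one-way segments
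or capacities at the crossings. In particular, we leave open whether
Corollary~\ref{cor:paths} holds for vertex-disjoint paths.

\begin{thebibliography}{99}
\small

\bibitem{axiotis}
K.~Axiotis, A.~Karczmarz, A.~Mukherjee, P.~Sankowski, and A.~Vladu.
Decomposable submodular function minimization via maximum flow.
ICML 2021.

\bibitem{bkmnw}
G.~Borradaile, P.~N. Klein, S.~Mozes, Y.~Nussbaum, and C.~Wulff-Nilsen.
Multiple-source multiple-sink maximum flow in directed planar graphs in
near-linear time. \emph{SIAM J. Comput.} 46, 2017.

\bibitem{brand}
J.~van~den Brand, L.~Chen, R.~Kyng, Y.~P. Liu, R.~Peng,
M.~Probst~Gutenberg, S.~Sachdeva, and A.~Sidford.
A deterministic almost-linear time algorithm for minimum-cost flow.
FOCS 2023.

\bibitem{ccck}
S.~Cabello, S.-W. Cheng, O.~Cheong, and C.~Knauer.
Geometric matching and bottleneck problems. arXiv:2310.02637, 2023.

\bibitem{chanzheng}
T.~M. Chan and D.~W. Zheng.
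Hopcroft's problem, log-star shaving, 2D fractional cascading, and
decision trees. SODA 2022.

\bibitem{chanchin}
W.-T. Chan and F.~Y.~L. Chin.
Efficient algorithms for finding the maximum number of disjoint paths
in grids. \emph{J. Algorithms} 34, 2000.

\bibitem{cct}
W.-T. Chan, F.~Y.~L. Chin, and H.-F. Ting.
Escaping a grid by edge-disjoint paths. \emph{Algorithmica} 36, 2003.

\bibitem{cgmw}
H.-C. Chang, P.~Gawrychowski, S.~Mozes, and O.~Weimann.
Near-optimal distance emulator for planar graphs. ESA 2018.

\bibitem{chazelle}
B.~Chazelle.
Cutting hyperplanes for divide-and-conquer.
\emph{Discrete Comput. Geom.} 9, 1993.

\bibitem{chen}
L.~Chen, R.~Kyng, Y.~P. Liu, R.~Peng, M.~Probst~Gutenberg, and
S.~Sachdeva.
Maximum flow and minimum-cost flow in almost-linear time. FOCS 2022.

\bibitem{cim}
E.~B. Curtis, D.~Ingerman, and J.~A. Morrow.
Circular planar graphs and resistor networks.
\emph{Linear Algebra Appl.} 283, 1998.

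\bibitem{erickson}
J.~Erickson.
New lower bounds for Hopcroft's problem.
\emph{Discrete Comput. Geom.} 16, 1996.

\bibitem{fm}
T.~Feder and R.~Motwani.
Clique partitions, graph compression and speeding-up algorithms.
\emph{J. Comput. Syst. Sci.} 51, 1995.

\bibitem{kmns}
H.~Kaplan, S.~Mozes, Y.~Nussbaum, and M.~Sharir.
Submatrix maximum queries in Monge matrices and partial Monge matrices,
and their applications. \emph{ACM Trans. Algorithms} 13, 2017.

\bibitem{matousek}
J.~Matou\v{s}ek.
Reporting points in halfspaces. \emph{Comput. Geom.} 2, 1992.

\bibitem{millernaor}
G.~L. Miller and J.~Naor.
Flow in planar graphs with multiple sources and sinks.
\emph{SIAM J. Comput.} 24, 1995.

\bibitem{wice}
A.~Wice.
Maximum flow and minimum-cost flow in near-linear time.
arXiv:2612.21496, 2026.

\end{thebibliography}

\end{document}
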